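\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Symp}{\operatorname{Symp}_c}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\hq}{/\!\!/}
\renewcommand{\d}{\partial}

\begin{document}

\title[Stabilized surgeries and families of fillings]{Stabilized Legendrian surgeries, lens spaces, \\ and families of symplectic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plamenevskaya and Van Horn-Morris showed that a virtually overtwisted $L(p,1)$ has only one Stein filling. We prove that this filling is unique up to contractible choice: its group of compactly supported symplectomorphisms is weakly contractible. The same holds for Legendrian surgery on any link whose components are stabilized with both signs. We compute the homotopy type of the space of fillings for every tight $L(p,1)$, and determine for which tight lens spaces it is contractible.
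\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Plamenevskaya and Van Horn-Morris \cite{PV}, each virtually overtwisted contact structure on $L(p,1)$ bounds only one Stein domain, up to symplectic deformation. These structures are the Legendrian surgeries on doubly stabilized unknots. (We call a Legendrian knot {\em stabilized} if it has the form $S_\pm K$, and {\em doubly stabilized} if it has the form $S_+S_-K$. For a component of a link, the stabilizations must take place in the complement of the other components.)

The theorem has since been extended in two ways. Building on \cite{McD, Li}, Etnyre--Roy \cite{ER} and Christian--Li \cite{CL} classified the fillings of all tight lens spaces up to diffeomorphism. Kaloti--Li \cite{KL} replaced the unknot by certain two-bridge knots, and arbitrary knots are covered by the following result.

\begin{theorem}[Christian--Menke \cite{CM}]\label{cm}
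Let $(Y',\xi')$ be the result of Legendrian surgery on a doubly stabilized knot in $(Y,\xi)$. Every exact filling of $(Y',\xi')$ is obtained from an exact filling of $(Y,\xi)$ by attaching a symplectic $2$-handle along this knot.
\end{theorem}

All these results treat one filling at a time. We ask whether uniqueness persists in families. For a $4$-dimensional Liouville domain $X$ with completion $\widehat X$, let $G(X)=\Symp(\widehat X)$ be the group of compactly supported symplectomorphisms. By Moser's argument, a family of exact fillings of a fixed contact manifold over a connected base completes to a bundle with fiber $\widehat X$ and structure group $G(X)$, where $X$ is any member. We therefore define the {\em space of fillings} to be
$$
\Fill(Y,\xi)=\bigsqcup_X BG(X),
$$
where $X$ runs over the exact fillings of $(Y,\xi)$ up to symplectomorphism of completions. Uniqueness of the filling says that this space is connected. Our main theorem determines its homotopy type for all tight $L(p,1)$. Throughout, $\simeq$ and ``contractible'' refer to weak homotopy equivalence.

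\begin{theorem}\label{main}
If $\xi$ is a virtually overtwisted contact structure on $L(p,1)$, then $\Fill(L(p,1),\xi)$ is contractible. If $\xi$ is universally tight and $p\geq2$, then
$$
\Fill(L(p,1),\xi)\simeq
\begin{cases} S^{2p-3} & \text{for } p\neq4,\\ S^5\sqcup S^1 & \text{for } p=4.\end{cases}
$$
\end{theorem}

Thus every family of Stein fillings of a virtually overtwisted $L(p,1)$ is symplectically trivial after completion, in an essentially unique way. For the universally tight structures this fails, even when the filling is unique. The count of components in Theorem \ref{main} is due to \cite{McD,Hi,PV}, and the two circles ($p=2,4$) come from the theorems of Seidel \cite{Se} and Evans \cite{Ev} on $T^*S^2$ and $T^*\RR P^2$.

The contractibility comes from a general statement about Weinstein handles.

\begin{theorem}\label{handles}
Let $W$ be a $4$-dimensional Liouville domain with connected boundary, and let $X$ be obtained from $W$ by attaching one Weinstein handle.
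\begin{enumerate}[\rm(a)]
\item For a $1$-handle, or a $2$-handle along a doubly stabilized knot, $G(X)\simeq G(W)$.
\item The same holds for a $2$-handle along a stabilized knot that is non-zero in $H_1(W;\RR)$.
\item For a $2$-handle along any stabilized knot, $\pi_nG(W)$ is a retract of $\pi_nG(X)$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{flexible}
Let $(Y,\xi)$ be obtained from the standard contact $\#^m S^1\times S^2$, $m\geq0$, by Legendrian surgery on a link all of whose components are doubly stabilized. Then $\Fill(Y,\xi)$ is contractible.
\end{cor}

Every tight lens space is the Legendrian surgery on a chain of unknots \cite{Ho}. For these manifolds the hypothesis of Corollary \ref{flexible} is also necessary.

\begin{cor}\label{lens}
For a tight contact structure $\xi$ on $L(p,q)$, the space $\Fill(L(p,q),\xi)$ is contractible if and only if every unknot in its chain is doubly stabilized.
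\end{cor}

The group $G(X)$ was computed for $\RR^4$ by Gromov \cite{Gr}. Besides the two cotangent bundles above, it is known for $T^*T^2$ \cite{We}, for $\CC^*\times\CC$ \cite{Ev}, and for the $A_n$ Milnor fibers \cite{Ev,Wu}. Related non-Liouville manifolds are treated in \cite{Co,HPW}. By comparison, the fillings in Corollary \ref{flexible} realize the homotopy types of all finite connected $2$-complexes.

We follow the scheme of \cite{Gr,Ab,LP,Ev}, in which the group acts on a contractible space of symplectic surfaces. The choice of surfaces is suggested by the boundary Dehn twists that occur in every factorization in \cite{PV}. A stabilization of an attaching knot gives a symplectic plane, which becomes an exceptional sphere when capped off as in \cite{Ga,El2}. Removing the plane does not change the homotopy type of the group. For two stabilizations of opposite signs, the complement of the two planes is again convex. In the universally tight case we use the stratification of almost complex structures from \cite{Ab,AM,McD2}. Families over $S^{2p-3}$ that link a sphere of square $-p$ go back to Kronheimer \cite{Kr}.

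\section{Stabilized handles and symplectic planes}

Groups of compactly supported maps carry the direct limit $C^\infty$ topology, so that compact families have a common compact support. A {\em Liouville manifold} is the completion of a Liouville domain, and its {\em skeleton} is the set of points that do not escape to infinity under the Liouville flow. Liouville homotopic domains have symplectomorphic completions. See \cite{CE} for this fact and for the handle calculus used below. The first lemma is standard (cf.\ \cite{Ev}).

\begin{lemma}\label{shrink}
Let $O$ be an open subset of a Liouville manifold $U$ that contains the skeleton and is preserved by the backward Liouville flow. Then the inclusion $\Symp(O)\to\Symp(U)$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Conjugation by the backward flow preserves both groups, and eventually moves the support of any compact family into $O$.
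\end{proof}

We will describe handles by symplectic cuts \cite{Le}. For a region $R$ in the half-plane $\{x\geq0\}$, let $T(R)$ be $R\times T^2$ with the $\varphi$-circles collapsed over $x=0$, equipped with the Liouville form
$$
x\,d\varphi+y\,d\theta .
$$
To {\em cut} along a line $y=jx+c$, $j\in\ZZ$, is to delete the part above the line and to collapse the orbits of $\d_\theta-j\d_\varphi$ over it.

An {\em outlet} of a Liouville manifold $U$ is a proper embedding $T(\Gamma)\to U$ preserving Liouville forms, where for some $\delta>0$
$$
\Gamma=\{x\geq0,\ y\geq -x/2\}\ \cup\ \{x\geq0,\ x^2+y^2\leq\delta^2\}.
$$
Over the first set, minus the origin, lies the symplectization of a solid torus $N$. Its contact structure is $\ker(d\varphi+s\,d\theta)$, where $s=y/x\in[-\frac12,\infty]$. We regard $N$ as a subset of the contact boundary of $U$ at infinity. The {\em knot of the outlet} is a Legendrian $\theta$-circle on the torus $s=0$.

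Suppose that $U$ has finitely many disjoint outlets, and let $U^c$ be the result of cutting each of them along $y=x$. The corner at the origin is smooth. The Liouville form vanishes on the collapsed circles, so $U^c$ is again a Liouville manifold.

\begin{lemma}\label{cut}
The manifold $U^c$ is symplectomorphic to the Liouville manifold obtained from $U$ by attaching Weinstein handles along the knots of the outlets.
\end{lemma}

\begin{proof}
It suffices to describe the argument for one outlet, with knot $K$. Let $Q\cong S^1\times B^3$ be the Liouville subdomain over the half-disk in $\Gamma$. The cut turns $Q$ into a star-shaped domain $Q^c\subset\CC^2$. It turns $N$ into the solid torus $N^c$ obtained by deleting $s>1$ and collapsing the leaves of the torus $s=1$. By \cite[Section 3.1]{BE}, $N^c$ is contactomorphic, relative to its boundary, to the Legendrian surgery on $K\subset N$.

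The Liouville flow carries $N\subset\d Q$ to infinity. So we may attach the handle $h$ along $K\subset\d Q$ instead of at infinity. The remaining piece $U\setminus Q$ is then changed by performing the surgery in each level of the cylinder over $N$, which gives $U^c\setminus Q^c$. Hence the two manifolds in the statement differ by replacing $Q^c$ with $Q\cup h$. Both of these are exact fillings of the standard $S^3$. By Gromov's theorem \cite{Gr,McD}, the identification of their ends extends, after restriction to a smaller end, to a symplectomorphism of their completions. The replacement therefore does not change the Liouville homotopy class.
\end{proof}

Now let $Z$ be obtained from $U$ by cutting each outlet along the broken line $y=\min(x,1)$. In the $i$-th outlet, the edge of slope $1$ gives a symplectic sphere $E_i$ of square $-1$. The horizontal edge gives a properly embedded symplectic plane $P_i$. They meet in one point $v_i$. A neighborhood of $P_i$ is a symplectic product of $\CC$ with a disk, with coordinates $(z,w)$ such that
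$$
|z|^2/2=x-y,\qquad |w|^2/2=1-y,\qquad P_i=\{w=0\},\qquad E_i=\{z=0\}.
$$
Put $E=\bigcup E_i$ and $P=\bigcup P_i$. Deleting the indicated set from each outlet, we have
\begin{equation}\label{complements}
Z\setminus P=U^c\setminus\{y\geq1\},\qquad
O:=Z\setminus(P\cup E)=U\setminus\{y\geq\min(x,1)\}.
\end{equation}

Let $\cE$ be the space of tuples of disjoint embedded symplectic spheres $E_i'\subset Z$ such that $E'_i$ is homologous to $E_i$, meets $P$ only at $v_i$, and coincides with $E_i$ near $v_i$. In a compact family, the last condition is required to hold on a common neighborhood.

\begin{lemma}\label{spheres}
The space $\cE$ is contractible.
\end{lemma}

\begin{proof}
We first show that $Z$ is exhausted by weak fillings. Take a large Liouville domain in $U$ whose boundary meets each sector $|y|\leq x/2$ in a segment $x=r$. It determines a compact domain $Z_r\subset Z$. Over each segment, replace the contact form $d\varphi+(y/r)d\theta$ by $d\varphi+s(y)d\theta$. Here $s'>0$, with $s=y/r$ near $y=-r/2$ and $s=(y-1)/r$ near $y=1$. This gives a smooth contact structure $\zeta$ on $\d Z_r$. The symplectic form restricts to $dy\wedge d\theta$ over the segment, so it is positive on $\zeta$. Along $P\cap\d Z_r$, the plane $\zeta$ is symplectically orthogonal to $P$.

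Let $\cJ$ be the contractible space of compatible almost complex structures on $Z_r$ that preserve $\zeta$ and $TP$. For $J\in\cJ$ the boundary is $J$-convex, so closed $J$-curves stay away from it. The symplectic form is exact on $Z\setminus P$ by \eqref{complements}. Hence every non-constant closed $J$-curve meets $P$, and does so positively. Since $E_i\cdot P=1$, a stable $J$-sphere in the class $[E_i]$ has just one component, which is simple. It is embedded by the adjunction formula.

By Gromov compactness, the set of $J\in\cJ$ for which $[E_i]$ has an embedded representative is therefore closed. It is non-empty, and it is open by automatic transversality, so it is all of $\cJ$. By positivity of intersections, the representative $E_i(J)$ is unique and is disjoint from $E_j(J)$ and $P_j$ for $j\neq i$. It meets $P_i$ transversely in one point, and depends continuously on $J$.

Consider a family in $\cE$ parametrized by $S^n$, and choose $r$ so that it lies in the interior of $Z_r$. Choose a family in $\cJ$ that makes these spheres holomorphic, and extend it over $D^{n+1}$. The spheres $E_i(J)$ extend our family over $D^{n+1}$, except that they need not be standard near $P$.

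To correct this, choose $\delta>0$ so small that each $E_i(J)$ meets the neighborhood $\{|w|\leq\delta\}$ of $P$ in a single graph $z=g(w)$, with $g=0$ for parameters in $S^n$. As these graphs are symplectic and meet $P$ positively, $\det Dg\geq-1+\epsilon$ for some uniform $\epsilon\in(0,1)$. Choose a smooth function $\kappa$ on $[0,\delta]$ that vanishes near $0$, equals $t$ near $\delta$, and satisfies $\kappa(t)\leq t$ and $0\leq\kappa'\leq1+\epsilon$. For $u\in[0,1]$ put
$$
\rho_u(w)=(1-u)w+u\,\kappa(|w|)\,w/|w|.
$$
Then $0\leq\det D\rho_u\leq1+\epsilon$, so $\det D(g\circ\rho_u)>-1$ and the graph of $g\circ\rho_u$ is symplectic. For $u=1$ it is $\{z=g(0)\}$ near $P$. Finally, take the linear Hamiltonian in $z$ that generates translation by $-g(0)$, multiply it by a cutoff function of $|w|$, and apply the resulting flow. Neither operation changes the spheres over $S^n$, and the new family over $D^{n+1}$ lies in $\cE$.
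\end{proof}

\begin{lemma}\label{remove}
The inclusion $\Symp(O)\to\Symp(U^c)$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
The sets $\{y\geq1\}\subset U^c$ are closed and are preserved by the forward Liouville flow, and all their points escape to infinity. By Lemma \ref{shrink} we may replace $U^c$ with $Z\setminus P$.

Let $g_b$, $b\in D^n$, be a family in $\Symp(Z\setminus P)$ that lies in $\Symp(O)$ for $b\in\d D^n$. We deform it into $\Symp(O)$, relative to $\d D^n$, by the usual steps \cite{Ab,Ev}. Write $\Delta=E\setminus P$, a union of open disks. Since $H^1_c(\Delta;\RR)=0$, all the Hamiltonians below can be chosen to vanish near $P$.

The tuples $g_b(E)$ represent an element of $\pi_n(\cE)$, which vanishes by Lemma \ref{spheres}. By symplectic isotopy extension we may assume that $g_b(E_i)=E_i$ for all $b$ and $i$. The restrictions to $\Delta$ then represent an element of $\pi_n\Symp(\Delta)$, which vanishes by the theorems of Smale and Moser. Extending the Hamiltonians of a null-homotopy from $\Delta$ to $Z$, we may assume that $g_b$ fixes $\Delta$ pointwise.

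The normal derivatives of $g_b$ now form a family of compactly supported maps $\Delta\to SL_2(\RR)$. On each disk, the space of such maps is equivalent to $\Omega^2S^1$, which is contractible. Using Hamiltonians that are quadratic in the normal direction, we may assume that $dg_b$ is the identity along $\Delta$. Moser's argument then deforms $g_b$ to the identity near $\Delta$.
\end{proof}

In general $O$ need not be convex. The next proposition gives a homological condition under which it is.

\begin{prop}\label{positive}
Let $K_1\cup\dots\cup K_m$ be an oriented Legendrian link in the boundary of a Liouville domain $(W,\lambda)$. Suppose that some class in $H^1(W;\RR)$ is positive on every $K_i$. If $X$ is obtained by attaching Weinstein handles along $S_-K_1,\dots,S_-K_m$, then $G(X)\simeq G(W)$.
\end{prop}

\begin{proof}
Measure slopes near $K_i$ with respect to its contact framing. A standard neighborhood of $K_i$ contains standard neighborhoods of its positive transverse push-off with any negative boundary slope, and the leaves of the torus of slope $-1$ are Legendrian isotopic to $S_-K_i$ (see \cite{Ga} and \cite[Section 3]{BE}). Taking the boundary slope to be $-\frac12$, we get disjoint copies $N_i\subset\d W$ of $N$, in which the oriented $\theta$-circle at $s=0$ is $S_-K_i$. Over $N_i$, the end of $\widehat W$ is a neighborhood of infinity in $T(\{x\geq0,\ y\geq-x/2\})$.

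Represent the given class by a closed form $\eta$ on $\widehat W$ which, on the end, is pulled back from $\d W$. We may assume that $\eta=c_i\,d\theta$ over $N_i$, with $c_i>0$. After multiplying $\eta$ by a large constant, the translate $\Gamma+(0,c_i)$ lies in the end. There
$$
\lambda-\eta=x\,d\varphi+(y-c_i)\,d\theta,
$$
so these translates are outlets of $U=(\widehat W,\lambda-\eta)$.

On the end we have $\lambda-u\eta=e^t(\alpha-ue^{-t}\eta)$, where $\alpha=\lambda|_{\d W}$. Thus the forms $\lambda-u\eta$, $u\in[0,1]$, give a Liouville homotopy. On a distant level set, the $\theta$-circles over $y=uc_i$ are Legendrian for $\lambda-u\eta$. So the homotopy takes the link $\bigcup S_-K_i$ to the knots of the outlets. Lemmas \ref{cut} and \ref{remove} now give
$$
G(X)\simeq\Symp(O),\qquad O=\widehat W\setminus\bigcup_i\{y\geq c_i+\min(x,1)\}.
$$
The Liouville flow of the original form $\lambda$ is dilation about $(0,0)$. Since $c_i>0$, the deleted sets are preserved by this forward flow. They lie in the end, so $\Symp(O)\simeq G(W)$ by Lemma \ref{shrink}.
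\end{proof}

\begin{proof}[Proof of Theorem \ref{handles}]
Reversing the orientation of a knot exchanges the signs of its stabilizations. So every stabilized knot can be written as $S_-K$, and (b) is the case $m=1$ of Proposition \ref{positive}.

Write $h(K)$ for a handle along $K$. View $S^1\times B^3$ as the product of an annulus and a disk. Let $C_1,C_2$ be Legendrian cores of two annular pages in its boundary, oriented in the same direction. For $j=0,1$, the handle $h(S_-^jC_2)$ cancels the $1$-handle, and $S_-C_1$ becomes a Legendrian knot $V_j$ in the standard $S^3$. It is an unknot, since the complement of $C_1\cup C_2$ is a thickened torus.

Handles along $C_1$ and $C_2$ give the disk bundle of $T^*S^2$, whose homology is generated by the difference of the two handles. Each stabilization lowers the square of this generator by one, and $c_1$ evaluates on it as the difference of the rotation numbers. Hence $V_j$ has $\tb=-2-j$ and rotation number $j-1$. By \cite{EF}, $V_j$ is $S_+^jS_-$ of the standard unknot. Putting $W'=W\natural(S^1\times B^3)$, we obtain for every Legendrian knot $K\subset\d W$
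\begin{equation}\label{slide}
W\cup h(S_+^jS_-K)\ \cong\ W'\cup h\big(S_-(K\#C_1)\big)\cup h(S_-^jC_2),\qquad j=0,1.
\end{equation}
The class dual to the $1$-handle of $W'$ takes the value $1$ on both $K\#C_1$ and $C_2$.

Applying Proposition \ref{positive} to $C_2$ alone gives $G(W)\simeq G(W')$, which is the statement for $1$-handles. Applying it to both knots, and using \eqref{slide} with $j=1$, gives $G(W\cup h(S_+S_-K))\simeq G(W')$. This proves (a).

For (c), place $W$ in the interior of $W'$. Construct an outlet for $S_-(K\#C_1)$ as in the proof of Proposition \ref{positive}, choosing $\eta$ to vanish on $W$. The Liouville homotopy in that proof moves $C_2$ arbitrarily little on distant level sets, so we can attach $h(C_2)$ away from the outlet. Let $U$ be the resulting Liouville manifold with one outlet. By Lemma \ref{cut} and \eqref{slide} with $j=0$, we have $U^c\cong\widehat X$. By handle cancellation, $U$ is Liouville homotopic to $\widehat W$ relative to $W$. Hence, by Lemma \ref{shrink}, the composition
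$$
\Symp(\operatorname{int}W)\to\Symp(O)\to\Symp(U)
$$
is an equivalence between groups equivalent to $G(W)$. The middle group is equivalent to $G(X)$ by Lemma \ref{remove}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flexible}]
Apply Theorem \ref{cm} repeatedly, and then Eliashberg's theorem on fillings of connected sums \cite{El,CE}. It follows that every exact filling is obtained by attaching the given $1$- and $2$-handles to an exact filling of $S^3$, that is, to $B^4$. So there is only one filling $X$. By Theorem \ref{handles}(a), $G(X)\simeq G(B^4)$, and this group is contractible \cite{Gr}.
\end{proof}

\section{Lens spaces and their spaces of fillings}

Let $X_p$ be the ball with a Weinstein handle attached along an unknot with $p-2$ stabilizations, all of the same sign. Its boundary is the universally tight $L(p,1)$.

\begin{prop}\label{ut}
For $p\geq3$, $BG(X_p)\simeq S^{2p-3}$.
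\end{prop}

Let $M$ be the $S^2$-bundle over $S^2$ that has a section $\sigma$ of square $p$. Let $F$ be the fiber class, and put $S=[\sigma]-pF$. Then $S^2=-p$, and $S$ generates the classes orthogonal to $\sigma$. For $a=0,1$, let $\Omega_a$ be the space of symplectic forms that are positive on $\sigma$ and Poincar\'e dual to $[\sigma]+aF$. Such a form gives $F$ area $1$ and $S$ area $a$.

Choose $\omega_0\in\Omega_0$ to be a K\"ahler form on the Hirzebruch surface $\mathbb F_{p-2}$, in which $\sigma$ is an ample curve. Choose $\omega_1\in\Omega_1$ to be a toric form on $\mathbb F_p$, in which $\sigma$ is a toric divisor. Put $G_a=\Symp(M\setminus\sigma,\omega_a)$.

The affine surface $\mathbb F_{p-2}\setminus\sigma$ gives a Stein filling of the universally tight $L(p,1)$ with $b_2=1$. By \cite{McD,Hi}, its completion is $\widehat X_p$. Lemma \ref{shrink} then gives $G_0\simeq G(X_p)$. We will compare $G_0$ with $G_1$.

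\begin{lemma}\label{g1}
The group $G_1$ is contractible.
\end{lemma}

\begin{proof}
This is known (cf.\ \cite{Co,HPW}), and follows quickly from the arguments above. Let $F_0$ be a toric fiber, meeting $\sigma$ at $v$. The class $F$ has the smallest positive area. So for every compatible $J$ there is a unique $J$-sphere in this class through $v$, and it is embedded. The proofs of Lemmas \ref{spheres} and \ref{remove} apply with $(M,\sigma,F_0)$ in place of $(Z,P,E)$, with no need for the translation step. They give $G_1\simeq\Symp(M\setminus(\sigma\cup F_0))$. The moment polygon exhibits this complement as a star-shaped domain in $\CC^2$, centered at the vertex opposite $v$. Now use Lemma \ref{shrink} and \cite{Gr}.
\end{proof}

Let $\cD$ be the group of diffeomorphisms of the pair $(M,\sigma)$ that preserve both orientations. It acts trivially on homology, because for $p\geq3$ no integral automorphism fixes $[\sigma]$ and reverses $S$. Let $\cJ$ now denote the contractible space of $\omega_1$-tame almost complex structures for which $\sigma$ is holomorphic. Let $\cS\subset\cJ$ consist of those that admit an embedded holomorphic sphere in the class $S$. We use the following known results.

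\begin{enumerate}[(i)]
\item Cohomologous symplectic forms on $M$ are diffeomorphic, and symplectic spheres in the class $[\sigma]$ are symplectically isotopic \cite{McD,LM}. Thus $\cD$ acts transitively on $\Omega_a$.
\item If $J$ is an almost complex structure on $M$ tamed by some symplectic form, then every class of positive square that is positive on all $J$-curves contains a $J$-compatible symplectic form \cite{LZ}.
\item The space of embedded $\omega_1$-symplectic spheres in $M\setminus\sigma$ in the class $S$ is contractible \cite{Co}.
\item The tame structures that admit an embedded holomorphic sphere in the class $S$ form a co-oriented submanifold of codimension $2p-2$ \cite{Ab,AM}.
\end{enumerate}
For $J\in\cS$ the sphere in the class $S$ is unique and is disjoint from $\sigma$. So the constraint along $\sigma$ does not affect (iv), which holds for $\cS\subset\cJ$. The map sending $J\in\cS$ to its sphere is a fibration with contractible fibers, and $\cS$ is therefore contractible by (iii).

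Following \cite{McD2}, let $\cA_a$ be the space of all $J$ for which $\sigma$ is holomorphic and which are tamed by some form in $\Omega_a$.

\begin{lemma}\label{cone}
We have $\cA_0\subset\cA_1$ and $\cA_0\cap\cJ=\cJ\setminus\cS$.
\end{lemma}

\begin{proof}
Let $J\in\cA_0\cup\cA_1$, and let $C$ be an irreducible $J$-curve. Since $F$ has the smallest positive area, $M$ is foliated by $J$-spheres in the class $F$. Thus $F\cdot C\geq0$. Also $\sigma\cdot C\geq0$, and equality means that $[C]=mS$ with $m=F\cdot C>0$. In that case the adjunction formula gives $-pm^2+(p-2)m\geq-2$. This forces $m=1$, and $C$ is an embedded sphere.

So $[\sigma]+F$ is positive on all $J$-curves, while $[\sigma]$ is positive on all of them exactly when there is no embedded $J$-sphere in the class $S$. The lemma follows from (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ut}]
Write $\hq$ for homotopy quotients, and let $H_a\subset\cD$ be the stabilizer of $\omega_a$. Consider the space of pairs $(\omega,J)\in\Omega_a\times\cA_a$ such that $\omega$ tames $J$. Its projection to $\Omega_a$ is a fibration with contractible fibers. Its projection to $\cA_a$ has convex fibers and local sections, and so is an equivalence over every open subset. Together with (i) and Moser's theorem, this gives $\cA_a\hq\cD\simeq BH_a$. Taking $a=1$ and restricting to the invariant open subset $\cA_0\subset\cA_1$, we find by Lemma \ref{cone} that the map $\cA_0\hq\cD\to\cA_1\hq\cD$ is equivalent to
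$$
(\cJ\setminus\cS)\hq H_1\longrightarrow BH_1 .
$$
Its homotopy fiber is therefore $\cJ\setminus\cS$.

We compute the same fiber in a second way. Let $\Aut$ be the group of automorphisms of the oriented real normal bundle of $\sigma$ that cover orientation-preserving diffeomorphisms of $\sigma$. It is connected, and it deformation retracts onto its symplectic subgroup. The derivative along $\sigma$ defines a homomorphism $\cD\to\Aut$. By the symplectic neighborhood theorem, its restriction to $H_a$ is a fibration onto the symplectic subgroup, with kernel equivalent to $G_a$. So $BG_a$ is the homotopy fiber of $\cA_a\hq\cD\to B\Aut$. For $a=1$ this map is an equivalence by Lemma \ref{g1}. Hence
$$
BG(X_p)\simeq BG_0\simeq\cJ\setminus\cS .
$$

The submanifold $\cS$ is closed by Lemma \ref{cone}. It is contractible and co-oriented, of codimension $2p-2$ in the contractible space $\cJ$. As in \cite{Ab}, the Thom isomorphism shows that $\cJ\setminus\cS$ has the integral homology of $S^{2p-3}$. It is simply connected because $2p-2\geq4$. By the theorems of Hurewicz and Whitehead, it is equivalent to $S^{2p-3}$.
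\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The virtually overtwisted case is an instance of Corollary \ref{flexible}. In the universally tight case the exact fillings are $X_p$ and, for $p=4$, the disk bundle of $T^*\RR P^2$ \cite{McD,Hi}. For $X_2$ and for $T^*\RR P^2$ the group is equivalent to $\ZZ$ \cite{Se,Ev}. The remaining components are given by Proposition \ref{ut}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lens}]
One direction is Corollary \ref{flexible}. For the other, let $X$ be the Stein filling given by the chain, and suppose that some unknot is not doubly stabilized. If an unknot has no stabilizations, then $X$ contains a Lagrangian sphere. Its Dehn twist acts non-trivially on $H_2(X)$, so $G(X)$ is disconnected. Otherwise every unknot is stabilized, and one of them, with framing $-a\leq-3$, has stabilizations of only one sign. Then $X$ is obtained from $X_a$ by attaching handles along stabilized knots. By Theorem \ref{handles}(c) and Proposition \ref{ut}, the group $\pi_{2a-4}G(X)$ has a summand $\ZZ$.
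\end{proof}

\section{Concluding remarks}

The stabilization hypotheses in Theorem \ref{handles}(a) and (b) cannot be dropped. By Proposition \ref{ut}, no number of stabilizations of a single sign is enough in (a). The disk bundle of $T^*\RR P^2$ is obtained from $S^1\times B^3$ by attaching a handle along a homologically essential knot, so (b) fails for unstabilized knots.

When a chain contains an unknot that is not doubly stabilized, we have shown that the space of fillings is not contractible, but we have found its full homotopy type only for chains of length one. For the universally tight $L(p,q)$, it is natural to compare this space with the locus of smooth fibers in the versal deformation of the corresponding cyclic quotient singularity. Our results also concern only exact fillings. The theorem of \cite{PV} covers weak fillings as well, and we have not treated families in which the cohomology class of the symplectic form varies.

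\end{document}
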